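# A short proof of the Dolgachev–Martin theorem on numerically trivial automorphisms of Enriques surfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be an Enriques surface over an algebraically closed field $k$ of characteristic $p\ge 0$, with canonical class $K$. Let $G=\operatorname{Aut}_{\rm nt}(S)$ and $G_{\rm ct}=\operatorname{Aut}_{\rm ct}(S)$ be the groups of automorphisms acting trivially on $\operatorname{Num}(S)$ and on $\operatorname{Pic}(S)$ respectively.

The surface is *classical* if $K\ne0$, as is always the case for $p\neq2$. If $K=0$, then $G=G_{\rm ct}$ and $H^1(\mathcal O_S)\cong k$. In that case $S$ is *ordinary* or *supersingular* according as Frobenius is nonzero or zero on $H^1(\mathcal O_S)$.

**Theorem** (Dolgachev–Martin [DM]).

1. *If $p\ne2$, then $|G_{\rm ct}|\le2$ and $G\cong\mathbb Z/2^a$ with $a\le2$.*
2. *If $p=2$ and $S$ is ordinary, then $|G_{\rm ct}|=|G|\le2$.*
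3. *If $p=2$ and $S$ is classical and not of type $\tilde E_8$, then $|G_{\rm ct}|\le2$ and $G\cong(\mathbb Z/2)^a$ with $a\le2$.*
4. *If $p=2$ and $S$ is supersingular, then $|G_{\rm ct}|=|G|\le2$ unless $S$ has one of the five types below. If $|G|>2$ and $S$ has none of the first four types, then $G\cong\mathbb Z/3$.*
5. *If $S$ contains no $(-2)$-curve, then $G_{\rm ct}=1$.*

We say that $S$ has a given type if it contains $(-2)$-curves with the following dual graph. A vertex of an extended Dynkin diagram is *simple* if it has multiplicity one.

| Type | Graph |
|---|---|
| $\tilde E_8$ | $\tilde E_8$, and a vertex joined to its simple vertex |
| $\tilde D_8$ | $\tilde D_8$, and a vertex joined to one simple vertex; equivalently, $\tilde E_8$ and a vertex joined to the neighbor of its simple vertex |
| $\tilde E_7^2$ | $\tilde E_7\sqcup\tilde A_1$, and a vertex joined to one simple vertex of $\tilde E_7$ and to both vertices of $\tilde A_1$ |
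| $\tilde E_6$ | $\tilde E_6$ with simple vertices $b_1,b_2,b_3$, a triangle $B_1B_2B_3$, and three vertices $N_i$, with $N_i$ joined once to $b_i$ and doubly to $B_i$ |
| $\Gamma$ | $\tilde D_4\sqcup\tilde D_4$, and a vertex joined to one simple vertex of the first and to the center of the second |

These are the five exceptions of [DM]. In the first four types the graph contains every $(-2)$-curve of $S$; see the remark at the end. In particular, type $\tilde E_8$ means $E_8$-extra-special.

**Previous work.** Over $\mathbb C$, part (1) is due to Mukai and Namikawa [MN, M], who used periods. Dolgachev [D] gave a geometric approach in positive characteristic, which was corrected and completed in [DM]; see also [DK, §8.2]. Finer classifications of the surfaces and groups, building on the theorem, are in [DM2] and [KS].

The proof in [DM] rests on four substantial inputs:

- the classification of Enriques surfaces with finite automorphism group in characteristic 2, with the computation of their groups [KKM];
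- the classification of extra-special surfaces [CD], later shortened in [MMV];
- the theory of bielliptic maps, with the equations and automorphism groups of their images;
- Lang's and Ito's classifications of extremal rational genus one fibrations.

**What is new.** The contribution is the proof, which uses none of these inputs. It assumes only the standard facts in §2 and has three main steps.

- Given half-fibers with $F_1\cdot F_2=1$, we read off the action on the pencil $|2F_1|$ from the action on the single curve $F_2$. This gives the bound 2 (§3).
- A quadratic form over $\mathbb F_2$ produces a $G$-invariant half-fiber. This gives the bound 4 in part (3) (§4).
- An automorphism of odd order acts on all genus one pencils with the same multiplier. Comparing local eigenvalues then determines its order and the graph (§5).

Some ideas are borrowed. The Lefschetz count on two invariant fibers comes from [D, DM], and Lemma 2 adapts the exact sequence of [DM, Lemma 3.6]. Lemma 1 is known ([DM, Lemma 3.5] and [CD, Theorem 3.4.1]), and we give short proofs of both parts. Following eigenvalues along chains of rational curves is a familiar method for K3 surfaces.

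## 2. Preliminaries

For (S1)–(S3) see [CDL, Chapters 1, 2, 4], in particular Theorem 4.10.3 there. For (S4) see [Si, Chapter III and Appendix A]. For the trace formula in (S5) see [DL, Theorem 3.2].

**(S1)** We have $\operatorname{Num}(S)=\operatorname{Pic}(S)/\langle K\rangle\cong U\oplus E_8$, with $E_8$ negative definite. Also $2K=0$, $b_1=0$, $b_2=10$ and $\chi(L)=1+L^2/2$. If $K\ne0$, then $H^1(\mathcal O_S)=H^2(\mathcal O_S)=0$.

Irreducible curves of negative square are smooth rational $(-2)$-curves, and each is $G$-invariant. Up to sign, every isotropic class is carried to a nef class by reflections in $(-2)$-curves. The group $G$ is finite, because it preserves a very ample line bundle and the non-ruled surface $S$ has no nontrivial action of $\mathbb G_a$ or $\mathbb G_m$.

**(S2)** The primitive nef isotropic classes are the classes of *half-fibers* $F$. Here $h^0(F)=1$, and $|2F|$ defines a genus one fibration over $\mathbb P^1$. If $K\neq0$, it has exactly two multiple fibers $2F$ and $2F'$, with $F'\sim F+K$. If $K=0$, it has exactly one. A half-fiber is:

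- smooth or multiplicative, if $p\ne2$ or $S$ is ordinary;
- smooth or additive, otherwise.

For $p=2$, a smooth half-fiber is a supersingular elliptic curve if and only if $S$ is supersingular.

**(S3)** The fibers have Kodaira types $I_m$, $II$, $III$, $IV$, $\tilde D_r$, $\tilde E_r$. We call the last two kinds *branched*. A configuration of $(-2)$-curves forming a connected extended Dynkin diagram supports a fiber. If some curve has intersection number 1 with its primitive isotropic cycle, that cycle is a half-fiber.

The $(-2)$-curves orthogonal to $F$ are called *vertical*. They generate a sublattice $\Lambda(F)\subset F^\perp/\mathbb ZF\cong E_8$, which is the orthogonal sum of the root lattices of the reducible fibers. So a fiber has at most nine components, and $\Lambda(F)=E_8$ if and only if there is a fiber of type $\tilde E_8$.

The Jacobian of an elliptic fibration on $S$ is a rational elliptic surface with the same fiber types.

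**(S4)** Let $C$ be an integral curve of arithmetic genus one with a smooth point $P$. Its smooth locus is a group $\operatorname{Pic}^0(C)$ with origin $P$, and automorphisms of $(C,P)$ are group automorphisms $\gamma$. On $\mathbb G_m$ we have $\gamma=\pm1$, and on $\mathbb G_a$ the map $\gamma$ is a scalar. On an elliptic curve, $\gamma\neq1$ has order $2,3,4$ or $6$, with $\deg(1-\gamma)=4,3,2$ or $1$ respectively. For $p=2$, an elliptic curve with some $\gamma\ne\pm1$ has $j=0$ and is supersingular.

**(S5)** Let $g\in G$ be *tame*, that is, of order not divisible by $p$. Then $S^g$ is smooth, and $\langle g\rangle$ acts faithfully on the tangent space at each fixed point. The Euler characteristic $e(S^g)$ equals the Lefschetz number, which is 12.

A *pair* $(F_1,F_2)$ consists of two half-fibers with $F_1\cdot F_2=1$.

**Lemma 1.**
*(a) The members of a pair have no common component. Hence they meet transversally at a single point $P$.*
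*(b) Every half-fiber belongs to a pair, unless $S$ has type $\tilde E_8$, $p=2$, and $S$ is not ordinary.*

*Proof.* (a) Let $D$ be the largest effective divisor contained in both. Then $D\cdot F_1=D\cdot F_2=0$. If $D\neq0$, then $D^2\le-2$ by the Hodge index theorem. This contradicts $0\le(F_1-D)\cdot(F_2-D)=1+D^2$.

(b) Suppose $F$ belongs to no pair, so that no class in
$$V=\{v\in\operatorname{Num}(S): v^2=0,\ v\cdot F=1\}$$
is nef. The set $V$ is nonempty and lies in the closed positive cone. Call $v\in V$ *reduced* if $v\cdot R\ge0$ for all vertical $R$. If $v\cdot R<0$, reflection in $R$ lowers the degree of $v$ against an ample class. So every $v\in V$ becomes reduced after subtracting a nonnegative combination of vertical curves.

A reduced $v$ has $v\cdot N<0$ for some $(-2)$-curve $N$ with $N\cdot F>0$. Its reflection in $N$ has intersection $1+(v\cdot N)(N\cdot F)\geq 0$ with $F$. This forces $N\cdot F=1$ and $v\cdot N=-1$. The reflected class $v-N$ is then primitive, isotropic and orthogonal to $F$, so $v=F+N$. In particular, two distinct reduced classes have intersection number at least 2.

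Fix a reduced $v=F+N$, and let $r$ be a root of $\langle v,F\rangle^\perp\cong E_8$. Then $v+F+r\in V$ has intersection 1 with $v$. Its reduction has intersection at most 1 with $v$, and so equals $v$. Thus $F+r$ is a sum of vertical curves.

The classes $F+r$ generate $F^\perp$. Hence there is a fiber of type $\tilde E_8$ whose components form a basis of $F^\perp$. Its isotropic cycle is therefore primitive in $\operatorname{Num}(S)$, so it is a half-fiber. Together with $N$ it forms the graph of type $\tilde E_8$. Now apply (S2). ∎

**Lemma 2.** *Let $F$ be a half-fiber and $L$ a line bundle with $L^2=-2$. If $L|_F$ is isomorphic to $\mathcal O_F$ or to $K|_F$, then the class of $L$ lies in $\Lambda(F)$.*

*Proof.* Adding $K$ if necessary, assume $L|_F\cong\mathcal O_F$. The exact sequence
$$H^0(L)\to H^0(\mathcal O_F)\to H^1(L-F)$$
shows that $H^0(L)\ne0$ or $H^1(L-F)\neq0$. Since $\chi(L-F)=0$, Serre duality shows that one of $L$, $L-F$, $K+F-L$ is effective. An effective divisor orthogonal to $F$ is a sum of fiber components. ∎

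**Proof of part (5).** Suppose $S$ has no $(-2)$-curves, and let $g\in G_{\rm ct}$. Every half-fiber $F$ is irreducible and $g$-invariant, and has a smooth fixed point by Lemma 1.

Suppose $g|_F\neq1$. By (S4), $g$ fixes at most four elements of $\operatorname{Pic}^0(F)$. Since $A_4\subset E_8$, there are five line bundles orthogonal to $F$ whose pairwise differences have square $-2$. Their restrictions to $F$ are $g$-invariant, so two of them agree. Lemma 2 gives $\Lambda(F)\ne0$, a contradiction.

So $g$ fixes every half-fiber pointwise. There are infinitely many half-fibers by (S1) and (S2), hence $g=1$. ∎

**Lemma 3.** *Let $g\in G$ be tame and let $A$ be a $g$-invariant fiber. If $A$ has type $I_0$, $I_1$ or $I_2$, then $e(A^g)\le4$. Otherwise $e(A^g)=e(A)$. If $g$ acts nontrivially on the base, there are exactly two invariant fibers $A,B$, and*
$$e(A^g)+e(B^g)=12.$$

*Proof.* The fixed locus of a tame automorphism of $\mathbb P^1$ has Euler characteristic 2. Together with (S4), this gives the first bound. In the other types, $g$ fixes each singular point of $A_{\rm red}$ and preserves each component, and each component has bijective normalization $\mathbb P^1$. So $e(A\setminus A^g)=0$. The last assertion follows from (S5). ∎

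## 3. The bound 2

In this section $S$ has a pair $(F_1,F_2)$, meeting at $P$. The two fibrations define a morphism $\varphi:S\to\mathbb P^1\times\mathbb P^1$ of degree $2F_1\cdot2F_2=4$. We first choose coordinates $t_1,t_2$ on the two bases, and one further function $h$.

**The case $K\ne0$.** Take $t_i$ with divisor $2F_i'-2F_i$. Since $F_1'+F_2'-F_1-F_2\sim2K\sim0$, there is $h\in k(S)$ with
$$h^2=t_1t_2.\tag{1}$$

**The case $K=0$.** Choose a generator $\xi$ of $H^1(\mathcal O_S)$ with Frobenius image $c\xi$, where $c=1$ if $S$ is ordinary and $c=0$ otherwise. Define $\varepsilon:G\to k^*$ by $g^*\xi=\varepsilon(g)\xi$. If $S$ is ordinary, then $\varepsilon^2=\varepsilon$, so $\varepsilon=1$. Represent $\xi$ by a cocycle $(\xi_{\alpha\beta})$ on an affine cover, and write $\xi_{\alpha\beta}^2+c\xi_{\alpha\beta}=u_\alpha+u_\beta$ with $u_\alpha$ regular.

For a half-fiber $F$, Riemann–Roch gives $H^1(\mathcal O(F))=0$. Hence there is a $G$-equivariant isomorphism $H^0(\mathcal O(F)/\mathcal O)\cong H^1(\mathcal O)$. So $\xi_{\alpha\beta}=a_\alpha+a_\beta$ for local sections $a_\alpha$ of $\mathcal O(F)$, not all regular, and $g$ multiplies their common polar part by $\varepsilon(g)$.

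The functions $a_\alpha^2+ca_\alpha+u_\alpha$ glue to a section $t$ of $\mathcal O(2F)$. It is nonconstant, since otherwise every $a_\alpha$ would be integral over the regular functions, hence regular. So $t$ is a coordinate on the base of $|2F|$. Moreover $g^*t-\varepsilon(g)^2t$ lies in $H^0(\mathcal O(F))=k$. Thus
$$g^*t=\varepsilon(g)^2\,t+\text{const}\qquad\text{for every genus one fibration.}\tag{2}$$
Apply this construction to $F_1$ and $F_2$. The sums $a_{1,\alpha}+a_{2,\alpha}$ glue to a function $h$ with
$$h^2+ch=t_1+t_2.\tag{3}$$

Equations (1) and (3) are irreducible over $k(t_1,t_2)$. So in both cases
$$k(t_1,t_2)\subset k(t_1,t_2,h)\subset k(S)$$
is a tower of two quadratic extensions. The first is inseparable exactly when $p=2$ and $S$ is not ordinary.

If $K\ne0$, let $G_0\subset G$ be the subgroup preserving $F_1$ and $F_2$. If $K=0$, let $G_0=\ker\varepsilon$. Then $G_{\rm ct}\subset G_0$ unless $S$ is supersingular. The group $G_0$ acts on each $t_i$ by scalings if $K\neq0$, and by translations if $K=0$.

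**Proposition 4.** *Let $g\in G_0$, and assume $g\in G_{\rm ct}$ if $p\ne2$. Then $g$ fixes $t_1$ and $t_2$, unless $S$ is supersingular of type $\tilde D_8$.*

*Proof.* Suppose $g^*t_1\ne t_1$. Then the only invariant members of $|2F_1|$ are the multiple ones. Hence:

$(*)$ Every $(-2)$-curve orthogonal to $F_1$ lies in a half-fiber of $|2F_1|$.

If $F_2$ were reducible, it would have a component orthogonal to $F_1$, contradicting $(*)$ and Lemma 1(a). So $F_2$ is irreducible, and $g$ induces an automorphism $\gamma$ of $(F_2,P)$. The function $t_1|_{F_2}$ has polar divisor $2P$, so it is a Weierstrass $x$-coordinate. The automorphisms fixing it are exactly $\pm1$. Therefore $\gamma\ne\pm1$. In addition:

- If $K\ne0$, then $\gamma$ fixes the point $F_1'\cap F_2$. This point has order 2 and represents $K|_{F_2}$.
- If $K=0$, then $p=2$ and $g^2$ fixes $t_1$, so $\gamma^2=\pm1$.

In either case, (S4) shows that $F_2$ is an elliptic curve and $\gamma$ has order 4. If $p=2$, then $F_2$ is supersingular, and hence so is $S$. Thus $g\in G_{\rm ct}$ in every case.

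Since $\deg(1-\gamma)=2$, and a supersingular curve in characteristic 2 has no point of order 2, we get
$$\operatorname{Pic}^0(F_2)^g=\langle K|_{F_2}\rangle.$$
So Lemma 2 applies to every class of square $-2$ orthogonal to $F_2$. Hence $\Lambda(F_2)=E_8$, and $|2F_2|$ has a member $A$ of type $\tilde E_8$.

As $A\cdot F_1=2$, the branch component of $A$ and its three neighbors are orthogonal to $F_1$. By $(*)$ they lie in a half-fiber, which is therefore additive. So $p=2$ and $S$ is supersingular. In particular $A$ is not a multiple fiber.

The fiber $A$ has only one simple component, so exactly one of its components is not orthogonal to $F_1$, and that component has multiplicity 1 or 2. The other eight lie in $F_1$ by $(*)$. The ninth and last component of $F_1$ is the simple component $C$ through $P$.

Removing a simple component leaves a fiber connected. So the eight shared curves form a diagram $E_8$ or $D_8$, and $C$ is its extending vertex. In both cases $C$ meets the neighbor of the simple component of $A$. Since $C\cdot A=2$, it meets no other component of $A$. Thus $A\cup C$ is the graph of type $\tilde D_8$. ∎

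**Lemma 5.** *Let $H\subset G$ fix $t_1$ and $t_2$. Suppose $k(S)^H$ is purely inseparable over $k(t_1,t_2)$, possibly equal to it.*
*(a) The $(-2)$-curves contracted by $\varphi$ span a lattice of rank 8.*
*(b) If $F_2$ is smooth or of type $I_m$ with $m\ge3$, then $H$ acts nontrivially on the component $C$ of $F_2$ through $P$.*

*Proof.* Let $S\to Y\to\mathbb P^1\times\mathbb P^1$ be the Stein factorization. The map $Y/H\to\mathbb P^1\times\mathbb P^1$ is finite and purely inseparable, hence bijective. So every finite fiber of $\varphi$ is a single $H$-orbit.

(a) It follows that every $H$-invariant divisor is a rational combination of pullbacks and contracted curves. Averaging over $H$ does not change numerical classes. So $F_1$, $F_2$ and the contracted curves span $\operatorname{Num}(S)_{\mathbb Q}$. The contracted curves lie in $\langle F_1,F_2\rangle^\perp\cong E_8$, so they are $(-2)$-curves.

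(b) The map $t_1|_C$ has degree 2 and is separable. If $F_2$ is smooth, it is the quotient by $-1$. If $F_2$ has type $I_m$, the two nodes on $C$ have the same image, because the connected curve $F_2-C$ is contracted. So a general point of $C$ shares its $\varphi$-fiber with another point, and is not fixed by $H$. ∎

**Proposition 6.** *Assume $S$ is not supersingular of type $\tilde D_8$. Let $H=G_0$ if $p=2$, and $H=G_{\rm ct}$ if $p\ne2$. Then $|H|\le2$.*

*Proof.* By Proposition 4, $H$ fixes $k(t_1,t_2)$, so $|H|$ divides 4. Suppose $|H|=4$. Then $k(S)/k(t_1,t_2)$ is Galois with group $H$. Hence $p\neq2$ or $S$ is ordinary, and some $g\in H$ sends $h$ to $-h$ or to $h+1$ respectively.

Let $R$ be a contracted curve lying in no half-fiber of the two fibrations. Then $h$ is constant on $R$, and nonzero if $p\ne2$. This is incompatible with $g(R)=R$. So all contracted curves lie in these half-fibers, of which there are at most four.

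There are at least eight contracted curves by Lemma 5(a). Each half-fiber also has a component that is not contracted. So one half-fiber, which we may rename $F_2$, has at least three components. By (S2) it is a cycle. On its component $C$ through $P$, the group $H$ fixes $P$ and two nodes. So $H$ fixes $C$ pointwise, contradicting Lemma 5(b). ∎

With Lemma 1(b), this proves **part (2)** and the bounds on $G_{\rm ct}$ in parts (1) and (3).

## 4. Classical surfaces

Assume $K\ne0$. The formula $g^*L-L=w(g,L)K$ defines a biadditive pairing
$$w:G\times\operatorname{Num}(S)\to\mathbb F_2$$
with left kernel $G_{\rm ct}$. So $G/G_{\rm ct}$ is killed by 2. An element $g$ preserves a half-fiber $F$ if and only if $w(g,F)=0$.

**Lemma 7.**
*(a) Every $g\in G\setminus G_{\rm ct}$ interchanges the half-fibers of some fibration.*
*(b) If $|G|\le8$, then $G$ preserves some half-fiber.*

*Proof.* The pairing vanishes on $(-2)$-curves, so it is invariant under reflections in them. By (S1), we may therefore look for primitive isotropic classes instead of half-fibers. These classes generate $U\oplus E_8$: take the standard basis $f_1,f_2$ of $U$ and the classes $f_1+f_2+r$ for roots $r\in E_8$. This proves (a).

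For (b), the common kernel of the forms $w(g,\cdot)$ on $\operatorname{Num}(S)/2\operatorname{Num}(S)$ has dimension at least 7. A quadratic form over $\mathbb F_2$ in at least three variables has a nontrivial zero. So there is $v\notin2\operatorname{Num}(S)$ with $w(G,v)=0$ and $v^2/2$ even.

By unimodularity, $v\cdot f$ is odd for some primitive isotropic $f$. After changing $v$ by an element of $2\operatorname{Num}(S)$, we may assume $v\cdot f=1$. Then $v-(v^2/2)f$ is primitive, isotropic and congruent to $v$ modulo 2. ∎

**Proof of part (3).** For any pair, $G/G_0$ embeds in $(\mathbb Z/2)^2$, so $|G|\le8$ by Proposition 6. By Lemmas 7(b) and 1(b), we can choose the pair so that $G$ preserves $F_2$. Then $[G:G_0]\le2$, so $|G|$ divides 4.

It remains to exclude $G=\langle g\rangle\cong\mathbb Z/4$. In that case $G_0=\langle g^2\rangle$ has fixed field $k(t_1,t_2,h)=k(t_2,h)$. Also $g$ fixes $t_2$, because it scales $t_2$ by a fourth root of unity and $p=2$.

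The automorphism group $\mathbb G_a\rtimes\mathbb G_m$ of a cuspidal cubic has no element of order 4, so $|2F_2|$ is elliptic. The quotient of its generic fiber by $g^2$ is rational, so $g^2$ is not a translation. Hence $g$ induces an automorphism of order 4 of the Jacobian over $k(t_2)$.

By [Si, Appendix A], the Jacobian and this automorphism have the form
$$y^2+a_3y=x^3+a_4x+a_6,\qquad (x,y)\mapsto(x+s^2,\ y+sx+r),$$
with $r,s\in k(t_2)$ and $s\ne0$. Comparing coefficients of $x$ gives $a_3=s^3$. So the discriminant $a_3^4=s^{12}$ is a twelfth power. The minimal discriminant of a rational elliptic surface has degree 12, so there is only one singular fiber.

After possibly interchanging $F_2$ and $F_2'$, the curve $F_2$ is therefore smooth, and it is ordinary by (S2). So the square of any automorphism of $F_2$ is a translation. Since $g^2$ fixes $P$, it is the identity on $F_2$. This contradicts Lemma 5(b) for $H=G_0$. ∎

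**Proof of part (1).** Since $|G_{\rm ct}|\le2$, the group $G$ is killed by 4. It suffices to show that $G$ is cyclic, and we may assume $G\ne G_{\rm ct}$.

We use the standard fact that an involution $\iota$ of $S$ has exactly four isolated fixed points. To see this, blow up these $\nu$ points to get $\tilde S$, with exceptional divisor $E$. Let $\pi:\tilde S\to Y$ be the smooth quotient, and write $\pi_*\mathcal O_{\tilde S}=\mathcal O_Y\oplus M^{-1}$. By (S1), $M^{-1}$ has no cohomology and $\chi(\mathcal O_Y)=1$. So $M\cdot(M+K_Y)=-2$ by Riemann–Roch. Now $\pi^*M$ is the ramification divisor, which is $E$ plus curves disjoint from $E$, and $\pi^*(M+K_Y)=K_{\tilde S}\equiv E$. Hence $-\nu=E^2=-4$.

By Lemma 7(a), some $g\in G$ acts nontrivially on the base of some fibration. By Lemma 3, some fiber $A$ has $e(A^g)\ge6$. So $A$ is branched or of type $I_m$ with $m\ge6$. In particular $G$ fixes all nodes of $A_{\rm red}$.

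The bundle $\omega_S$ is trivial on each component of $A$, and $A$ is connected. So each element of $G$ has the same determinant at all of its fixed points on $A$. This defines a character $\delta:G\to k^*$.

An involution $\iota\in\ker\delta$ would act as $-1$ on the tangent space at each point of $A^\iota$. These would be isolated fixed points, and their number would be $e(A^\iota)=e(A)\ge6$. This is impossible. So $\delta$ is injective and $G$ is cyclic. ∎

## 5. Supersingular surfaces

We prove part (4). Let $S$ be supersingular, not of type $\tilde E_8$ or $\tilde D_8$, with $|G|>2$. By Proposition 6, $|G_0|\le2$. The quotient $G/G_0\cong\varepsilon(G)$ is cyclic of odd order, so $G$ has an element $g$ of odd order $n>1$. We show that $n$ is $3$, $5$ or $7$, and that $S$ has type $\Gamma$, $\tilde E_6$ or $\tilde E_7^2$ respectively.

### Step 1. Weights

Put $\zeta=\varepsilon(g)^{-2}$. For a pair, local equations $x_i$ of $F_i$ are coordinates at $P$, and $1/t_i$ is $x_i^2$ times a unit. By (2), $g$ acts on the cotangent space at $P$ as the scalar $\varepsilon(g)^{-1}$. So $\zeta$ has order $n$, and $g$ multiplies the nowhere vanishing 2-form by $\zeta$. Hence $g$ has determinant $\zeta$ on the cotangent space at every fixed point.

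At a fixed point, an invariant divisor with local equation $f$ has *weight* $a\in\mathbb Z/n$ if $g^*f/f$ takes the value $\zeta^a$. The *tangent weight* of a smooth invariant curve is defined in the same way, using a local parameter on the curve. For such a curve, the weight and the tangent weight add up to 1. Restricting the equation of one curve to another gives the first of the following rules.

**(W1)** If two smooth invariant curves meet transversally at a fixed point, their tangent weights add up to 1. If they meet with multiplicity 2, their common tangent weight $a$ satisfies $3a=1$.

**(W2)** A $(-2)$-curve is either fixed pointwise, with tangent weight 0, or has exactly two fixed points, with opposite nonzero tangent weights.

A branch component of a fiber has at least three fixed points, so it is fixed pointwise and has weight 1. By induction using (W1) and (W2), a component at distance $d$ from it has tangent weights $\pm d$. So that component is fixed pointwise if and only if $n\mid d$.

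### Step 2. The two invariant fibers

Take any fibration $|2F|$. By (2), after translating $t$ we have $g^*t=\zeta^{-1}t$. The invariant fibers are $2F$, of weight 1, and $A=\{t=0\}$, of weight $-1$. They contain all vertical curves.

The half-fiber $F$ is not multiplicative, by (S2). Neither is $A$: since $n$ is odd, $g$ would fix a node and both its branches, giving $A$ weight 1. A smooth invariant fiber contributes 0 or 3 to the sum in Lemma 3, and it contributes 3 only if $3\mid n$. So at least one of $F,A$ is branched.

A branch component has multiplicity $\mu=2,3,4,6$ in type $\tilde D_r,\tilde E_6,\tilde E_7,\tilde E_8$ respectively. Computing the weight of the fiber at a general point of this component gives
$$n\mid 2\mu-1\quad\text{if $F$ is branched},\qquad n\mid\mu+1\quad\text{if $A$ is branched}.$$

In type $\tilde D_r$ we get $n=3$. The branch components are at distance $r-4\le4$, so $r=4$ or $7$. Type $III$ cannot occur when $n=3$, by (W1). Lemma 3 now determines the other invariant fiber. The possibilities for $(F,A)$ are:

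| $n$ | $F$ branched | $F$ not branched |
|---|---|---|
| 3 | $(\tilde D_4,\tilde D_4)$, $(\tilde D_7,I_0)$ | $(I_0,\tilde D_7)$ |
| 5 | $(\tilde E_6,IV)$ | $(III,\tilde E_7)$ |
| 7 | $(\tilde E_7,III)$ | $(II,\tilde E_8)$ |
| 11 | $(\tilde E_8,II)$ | none |

### Step 3. Some fibration has a bisection

By a *bisection* of $|2F|$ we mean a $(-2)$-curve $N$ with $N\cdot F=1$. Take a pair, and suppose neither of its fibrations has a bisection. Then $F_1$ and $F_2$ are irreducible, so the other invariant fibers $A_1$ and $A_2$ are branched.

For $\{i,j\}=\{1,2\}$ we have $A_i\cdot F_j=2$. So $A_i=N_i+\theta_i$, where $N_i$ is a simple component with $N_i\cdot F_j=2$, and all components of $\theta_i$ are orthogonal to $F_j$. These components lie in $A_j$ and differ from $N_j$. Thus $\theta_1$ and $\theta_2$ have the same support. Each is the highest root of this Dynkin diagram, so $\theta_1=\theta_2=\theta$.

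The class $N_1+N_2\equiv2(F_1+F_2-\theta)$ is isotropic, so $N_1\cdot N_2=2$ and the class is nef. The neighbor $M$ of $N_1$ in $A_1$ satisfies $M\cdot(F_1+F_2-\theta)=1$. So $F_1+F_2-\theta$ is the class of a half-fiber with bisection $M$.

### Step 4. Reduction to a branched half-fiber

Let $N$ be a bisection of $|2F|$. The map $N\to\mathbb P^1$ is equivariant of degree 2. Since $n$ is odd, $g$ fixes every point over $0$ and $\infty$. But $g$ has only two fixed points on $N$. So $N$ meets $A$ at a single point $Q$, where $N$ has tangent weight $-1/2$. As $N\cdot A=2$, one of the following holds.

- **(a)** The divisor $A$ is smooth at $Q$, and $N$ is tangent to it. Then $-3/2=1$ in $\mathbb Z/n$ by (W1), so $n=5$.
- **(b)** $Q$ lies on a component $R$ of multiplicity 2 and on no other component, and $N\cdot R=1$.
- **(c)** $A$ has type $II$ or $III$, and $Q$ is its singular point.

Suppose $F$ is not branched. Then $A$ is branched, so (a) or (b) holds. We construct a fibration with a branched half-fiber and a bisection.

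In case (b), either $R$ is an end of the diagram, or it has three fixed points and is fixed pointwise. By Step 1 and the table, there are three possibilities.

- $A=\tilde D_7$ and $R$ is a branch component. Then $A\cup N$ contains a $\tilde D_4$.
- $A=\tilde E_7$ and $R$ is the end of multiplicity 2. Then $A\cup N$ contains an $\tilde E_6$.
- $A=\tilde E_8$ and $R$ is the end of multiplicity 2. Then $A\cup N$ contains an $\tilde E_7$.

Each time, a further component of $A$ has intersection number 1 with the new cycle. So that cycle is a branched half-fiber with a bisection.

In case (a), $A=\tilde E_7$ and $N$ is tangent to a simple component $B$. Then $N+B$ is a half-fiber, and the neighbor $M$ of $B$ in $A$ is a bisection for it. The other neighbor of $M$ is disjoint from $N+B$, so it lies in the second invariant member of $|2(N+B)|$. By the table this member is an $\tilde E_7$. Since $M$ meets one of its components transversally, the new fibration is in case (b), which we have treated.

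### Step 5. The graphs

We may now assume that $F$ is branched and has a bisection $N$. This curve meets a single simple component of $F$. We go through the table.

- $(\tilde E_8,II)$: the curves $F\cup N$ give type $\tilde E_8$, which we have excluded.
- $(\tilde D_7,I_0)$: only (a) is possible, contradicting $n=3$.
- $(\tilde D_4,\tilde D_4)$: since $n=3$, case (b) holds, and $F\cup N\cup A$ is the graph $\Gamma$.
- $(\tilde E_7,III)$: since $n=7$, case (c) holds, and $F\cup N\cup A$ is the graph of type $\tilde E_7^2$.

There remains $(\tilde E_6,IV)$. Let $b_1,b_2,b_3$ be the simple components of $F$, and write $A=B_1+B_2+B_3$. Only (a) is possible, so every bisection meets exactly one $B_j$, with multiplicity 2. Say $N_1=N$ meets $b_1$ and $B_1$.

Then $\hat F=N_1+B_1$ is a half-fiber, since $b_1\cdot\hat F=1$. By the table, the second invariant member $\hat A$ of $|2\hat F|$ is an $\tilde E_7$. It contains the diagram $E_6$ supporting $F-b_1$, and two more components $N_2,N_3$ attached to $b_2,b_3$.

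Since $(N_2+N_3)\cdot F=\hat A\cdot F=2$, both $N_2$ and $N_3$ are bisections of $|2F|$. For $j=2,3$,
$$(N_2+N_3)\cdot B_j=\hat A\cdot B_j=2\hat F\cdot B_j=2.$$
So, after possibly interchanging $B_2$ and $B_3$, we have $N_j\cdot B_j=2$. The curves $N_1,N_2,N_3$ are pairwise disjoint. This is the graph of type $\tilde E_6$.

### Step 6. The group in type $\Gamma$

Suppose $S$ has none of the first four types. Then every nontrivial element of odd order has order 3, so $G/G_0\cong\mathbb Z/3$, and $S$ has type $\Gamma$.

The graph $\Gamma$ contains a $\tilde D_7$. By the table, the corresponding fibration $|2F|$ has $\Lambda(F)$ of rank 7. Complete $F$ to a pair. If $G_0\neq1$, then $k(S)^{G_0}=k(t_1,t_2,h)$ by Proposition 4, and Lemma 5(a) shows that $\Lambda(F)$ has rank 8. Hence $G_0=1$ and $G\cong\mathbb Z/3$. This completes the proof of the theorem. ∎

**Remark (the first four graphs contain all $(-2)$-curves).** This is a standard application of Vinberg's criterion [V, §2]; compare [MMV, §4]. Consider a finite connected graph of $(-2)$-curves that spans $\operatorname{Num}(S)_{\mathbb Q}$ and has edges of multiplicity at most 2. Suppose every connected extended Dynkin subdiagram is a component of an orthogonal union of such subdiagrams of total rank 8. The criterion says that a class nonnegative on all these curves has nonnegative square. So there is no further $(-2)$-curve.

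In our four graphs, the maximal such unions are:

- $\tilde E_8$, in type $\tilde E_8$;
- $\tilde D_8$ and $\tilde E_8$, in type $\tilde D_8$;
- $\tilde E_7\sqcup\tilde A_1$ and $\tilde E_8$, in type $\tilde E_7^2$;
- $\tilde E_6\sqcup\tilde A_2$ and $\tilde E_7\sqcup\tilde A_1$, in type $\tilde E_6$.

All have rank 8.
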